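# Tight decidability bounds for reachability in recursive timed and stopwatch automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recursive timed automata extend timed automata with procedure calls in which each clock is passed by value or by reference. Their reachability problem has been known since 2010 to be decidable with one clock and undecidable with three. Over bounded time, undecidability was known only from five clocks on. For the extension with stopwatches, time-bounded reachability with calls by value was known to be decidable with two variables and undecidable with fourteen. With calls by reference, it was known to be decidable only for bounded calling contexts.

We close these gaps. Our main result is that reachability is undecidable for recursive timed automata with two clocks, even within three time units. The difficulty is that no spare clock is available to forbid unwanted delays, and we show that one final guard can forbid them all. We also prove that time-bounded reachability is undecidable with three stopwatches passed by value, even without recursion. In contrast, when all variables are passed by reference, it is NEXPTIME-complete for arbitrary non-negative rates and unbounded recursion.

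**Keywords:** Timed automata, Recursion, Stopwatches, Time-bounded verification, Reachability

## 1 Introduction

Timed automata [2] model real-time systems by finite automata with clocks. To model real-time programs one also needs procedure calls, and several combinations of clocks with a stack have been studied. Reachability stays decidable when the stack is untimed [4], and also when the values on the stack age with time [1, 8, 18]. Neither choice lets a caller suspend a clock and resume it after the call. This feature was introduced by Trivedi and Wojtczak [17] with *recursive timed automata*, and by Benerecetti, Minopoli and Peron [3] in a closely related model. In a recursive timed automaton, a call passes some clocks by value and the others by reference. The former recover their old values when the call returns.

Trivedi and Wojtczak proved that reachability is decidable for *glitch-free* automata, in which each call passes either all clocks or no clock by value. This covers all automata with one clock. They also proved undecidability with three clocks, which leaves the case of two.

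A common way to regain decidability is to bound the duration of runs, but not their number of steps [15]. For instance, Brihaye et al. [6, 7] showed that time-bounded reachability is decidable for rectangular hybrid automata with non-negative rates. Krishna, Manasa and Trivedi [10, 11] examined this restriction in the presence of recursion. They proved that time-bounded reachability is undecidable with five clocks, and with fourteen stopwatches if all calls are by value. They proved it decidable for glitch-free automata with two stopwatches, and for calls by reference under a bound on the calling context. To our knowledge, none of these bounds has been improved since.

We determine where decidability ends in each of these cases (see Table 1). There are three parts.

- First, we prove that time-bounded reachability is undecidable with two clocks (Theorem 5). One clock serves as a unit of measurement and the other as a counter. The unit also records every unwanted delay, so comparing it once with a copy on the stack validates the whole run.
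- Next, we remove recursion. Without a time bound, two clocks still suffice (Theorem 6). With a time bound, three clocks suffice, and so do three stopwatches passed by value (Theorem 8).
- Last, we decide time-bounded reachability for calls by reference with no bound on the stack, with optimal complexity (Theorem 13).

| Variables and calls | Time | Earlier work | This paper |
|---|---|---|---|
| clocks, unrestricted | unbounded | undecidable with 3 [17] | undecidable with 2 |
| clocks or stopwatches, unrestricted | bounded | undecidable with 5 [10, 11] | undecidable with 2 |
| stopwatches, by value or glitch-free | bounded | undecidable with 14 [10] | undecidable with 3 |
| non-negative rates, by reference | bounded | decidable for bounded contexts [10] | NEXPTIME-complete |

*Table 1: Reachability results. By the decidability results of [10, 17], the three numbers in the last column are optimal.*

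Since reachability is a one-player game, we also improve the undecidability results for time-bounded games in [9], from three clocks to two and from four glitch-free stopwatches to three.

Our proofs use several known devices. Prime exponents encode counters as in [14], and zero tests are delegated to side computations as in [12]. Calls by value serve as non-destructive tests as in [10, 17]. Detecting one-sided errors by a final check is familiar from lossy counter machines [13]. Our algorithm cuts runs at first and last resets, following [7].

After the preliminaries, Section 3 explains the problem caused by delays and solves it. Section 4 recasts counter machines as inductive rules, which we implement with two clocks in Section 5 and without recursion in Section 6. Section 7 presents the algorithm, and Section 8 lists some remaining questions.

## 2 Preliminaries

### 2.1 Recursive hybrid automata

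We use the model of [10], which extends that of [17]. Let $X$ be a finite set of variables. A *valuation* is a map $\nu\colon X\to\mathbb R_{\ge0}$. For $R\subseteq X$, the valuation $[R]\nu$ is $0$ on $R$ and agrees with $\nu$ elsewhere. A *constraint* is a conjunction of comparisons $x\bowtie n$ with $n\in\mathbb N$ and ${\bowtie}\in\{<,\le,=,\ge,>\}$.

A *recursive hybrid automaton* (RHA) over $X$ is a finite family of *components*. A component has finitely many *nodes*, some of which are *entries* or *exits*, and finitely many *boxes*. A box $\beta$ refers to a component and carries a set $V_\beta\subseteq X$ of variables passed by value. It has a *call port* $(\beta,e)$ for each entry $e$ of that component, and a *return port* $(\beta,f)$ for each exit $f$.

The *locations* of a component are its nodes and the ports of its boxes. Each location $q$ has a constraint, its *invariant*, and a rate vector $r(q)\in\mathbb N^X$. An *edge* $(q,g,R,q')$ joins two locations of the same component and carries a constraint $g$, its *guard*, and a reset set $R$. No edge leaves a call port or an exit.

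A configuration is a triple $(q,\nu,\chi)$, where $\nu$ satisfies the invariant of $q$ and the stack $\chi$ is a sequence of pairs (box, valuation). There are four kinds of steps between configurations.

- *Delay:* $(q,\nu,\chi)\to(q,\nu+\delta\, r(q),\chi)$, where $\delta>0$ and $q$ is neither a call port nor an exit.
- *Edge:* $(q,\nu,\chi)\to(q',[R]\nu,\chi)$, for an edge $(q,g,R,q')$ with $\nu\models g$.
- *Call:* $((\beta,e),\nu,\chi)\to(e,\nu,\chi\cdot(\beta,\nu))$.
- *Return:* $(f,\nu,\chi\cdot(\beta,\nu'))\to((\beta,f),\nu'',\chi)$, where $\nu''$ agrees with $\nu'$ on $V_\beta$ and with $\nu$ elsewhere.

Invariants are convex, so an invariant that holds at both ends of a delay holds throughout. The *duration* of a run is the sum of its delays.

A variable is a *clock* if its rate is always $1$, and a *stopwatch* if its rate is always $0$ or $1$. A *recursive timed automaton* (RTA) has only clocks. An RHA is *by value* if $V_\beta=X$ for all boxes, and *by reference* if $V_\beta=\emptyset$ for all boxes. It is *hierarchical* if its call graph is acyclic.

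### 2.2 Reachability problems

The initial configuration is $(q_0,\mathbf 0,\varepsilon)$ for a given entry $q_0$. *Reachability* asks whether some run from it visits a given set of locations. *Termination* asks whether some run reaches an exit with empty stack. The *time-bounded* versions require duration at most a given $T\in\mathbb N$. All numbers are written in binary.

In our reductions, the target is the exit of a main component that is never called. Hence all our undecidability results apply to both reachability and termination.

### 2.3 Notation for components

The components we build have one entry, one exit and trivial invariants. We describe a path from entry to exit by a sequence of the following items:

- $\langle g,R\rangle$, an edge with guard $g$ and reset set $R$, written $\langle g\rangle$ if $R=\emptyset$;
- $C[V]$, a box that refers to component $C$ and passes $V$ by value.

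An edge written just before a box enters its call port, and an edge written just after it leaves its return port. The last edge enters the exit. Missing edges have guard $\mathit{true}$ and no reset.

A component *succeeds* from $\nu$ if it has a run from its entry with valuation $\nu$ to its exit, with empty stack at both ends. The *gap* of a variable $x$ is $\bar x=1-x$.

## 3 Two clocks and the problem with delays

Let $X=\{x,y\}$ consist of two clocks, and consider the components
$$\mathsf{Tick}=\langle x=1\rangle,\qquad \mathsf{Wait}=\langle\mathit{true}\rangle .$$
If the gaps are $(\bar x,\bar y)=(a,b)$ with $a\ge0$, the call $\mathsf{Tick}[x]$ lasts $a$ time units and returns with gaps $(a,b-a)$. So we can subtract, and we can do it quickly when $a$ is small. One might then expect
$$\mathsf{Tick}[x]\ \ \mathsf{Tick}[x]\ \ \mathsf{Tick}[x]\ \ \langle y=1\rangle$$
to test whether $b=3a$.

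It does not, because time may pass at entries and at return ports. The sequence succeeds whenever $b>3a$, by waiting at the end. It also succeeds when $b=2a$, since an initial delay of $a/2$ leads to the gaps $(a/2,3a/2)$.

The usual remedy is a third clock $z$, with the guard $z=0$ on each edge. With two clocks that both lie strictly between $0$ and $1$, every guard that holds now still holds after a short delay. So these delays cannot be excluded where they occur.

However, each such delay increases $x$, whereas $\mathsf{Tick}[x]$ and $\mathsf{Wait}[x]$ leave $x$ unchanged. It is therefore enough to check that $x$ has the same value at the end as at the beginning. For this we keep the initial value of $x$ on the stack, *as a saved value of $y$*.

Call a run *tight* if all its delays take place inside $\mathsf{Tick}$ or $\mathsf{Wait}$.

**Lemma 1.** Consider an RTA over $\{x,y\}$ in which $x$ is never reset, and in which a box passes $x$ by value exactly when it refers to $\mathsf{Tick}$ or $\mathsf{Wait}$. Let $C$ be any other component, and add the component
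$$\mathsf{Main}=\langle x<1\rangle\ \ C[y]\ \ \langle x=1\wedge y=1\rangle .$$

1. If $\mathsf{Main}$ succeeds from $(0,0)$, then $C$ has a tight successful run from $(1-a,1-a)$ for some $a\in(0,1]$.
2. If $C$ has such a run of duration $\tau$, then $\mathsf{Main}$ succeeds from $(0,0)$ in time $1+\tau$.

*Proof.* The first edge calls $C$ with $x=y=1-a$, for an arbitrary $a\in(0,1]$. Take a successful run of $C$ from this valuation, and let $\delta$ be the total time it spends outside $\mathsf{Tick}$ and $\mathsf{Wait}$.

A complete call to one of these two components leaves $x$ unchanged. No other return and no edge modifies $x$. Hence $C$ exits with $x=1-a+\delta$. The return to $\mathsf{Main}$ keeps this value and restores $y=1-a$. The last guard can then be met if and only if $\delta=0$. In that case the total duration is $(1-a)+\tau+a$. ∎

The price of Lemma 1 is that $x$ must stay constant. Only $y$ is left to carry data, and ticks move it in one direction. We next put counter machines into a form that suits this restriction.

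## 4 Viewing counter machines as inductive rules

Let $e_1,\dots,e_4$ be the unit vectors of $\mathbb N^4$. A *rule system* consists of finitely many predicates, a distinguished predicate $P_0$, and finitely many rules of the following forms, where $v$ ranges over $\mathbb N^4$:

$$
\frac{}{\ \mathbf 0\in P\ }\ \text{Zero}
\qquad\qquad
\frac{v\in P'}{\ v+e_i\in P\ }\ \text{Step}
\qquad\qquad
\frac{\ v\in P'\qquad v\in P''\ }{v\in P}\ \text{Fork}
$$

The predicates denote the least subsets of $\mathbb N^4$ closed under the rules. The system has *two levels* if its predicates are divided into *upper* and *lower* ones so that:

- $P_0$ is upper;
- in each Step rule, $P$ and $P'$ have the same level;
- in each Fork rule, $P$ and $P'$ are upper and $P''$ is lower.

**Lemma 2.** It is undecidable whether $P_0\neq\emptyset$ in a given two-level rule system.

*Proof.* We reduce from the halting problem for two-counter machines started with both counters at zero [14]. A vector $v$ stands for the counter values $c_j(v)=v_{2j-1}-v_{2j}$, for $j=1,2$.

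The lower predicates define the sets $E_j=\{v\mid c_j(v)=0\}$ and $G_j=\{v\mid c_j(v)\ge0\}$. The set $E_j$ is the monoid generated by $e_{2j-1}+e_{2j}$ and the two unit vectors of the other counter. For $G_j$ we add the generator $e_{2j-1}$. So Zero and Step rules define both sets, with an auxiliary predicate for adding $e_{2j-1}+e_{2j}$ in two steps.

Each instruction $\ell$ has an upper predicate $L_\ell$. We write its rules as inclusions, and all predicates $H$ below are upper.

- For "increment $c_j$ and go to $\ell'$", take $L_\ell\supseteq L_{\ell'}+e_{2j}$.
- For "if $c_j=0$ go to $\ell'$, else decrement $c_j$ and go to $\ell''$", take $L_\ell\supseteq L_{\ell'}\cap E_j$, $\ L_\ell\supseteq H_\ell+e_{2j-1}$ and $H_\ell\supseteq L_{\ell''}\cap G_j$.
- For "halt", take $\mathbf 0\in L_\ell$ and $L_\ell\supseteq L_\ell+e_i$ for all $i$, so that $L_\ell=\mathbb N^4$.

With $\ell_0$ the first instruction, take also $P_0\supseteq H\cap E_1$ and $H\supseteq L_{\ell_0}\cap E_2$.

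Read from conclusion to premises, the rules for $L_\ell$ perform instruction $\ell$ on the values $c_j(v)$. Let $c_1(v),c_2(v)\ge0$. By induction on derivations, if $v\in L_\ell$ then the machine halts from $(\ell,c_1(v),c_2(v))$.

Conversely, suppose that the machine halts from there in $n$ steps and that all coordinates of $v$ are at least $n$. Then $v\in L_\ell$, by induction on $n$, since each instruction removes at most one unit from one coordinate.

Thus the machine halts if $P_0\ne\emptyset$, and $(n,n,n,n)\in P_0$ if it halts in $n$ steps. ∎

In Sections 5 and 6 we fix a two-level rule system. We put $(p_1,p_2,p_3,p_4)=(2,3,5,7)$ and $N(v)=\prod_i p_i^{v_i}$. The map $N$ is injective.

## 5 Undecidability with two clocks in bounded time

We write $\mathsf t$ for the box $\mathsf{Tick}[x]$, and $\mathsf t^k$ for $k$ such boxes in a row. For each predicate $P$ we build a component $C_P$. It has one branch for each rule whose conclusion concerns $P$, as shown in Table 2.

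| Rule | Branch of $C_P$ |
|---|---|
| Zero | $\mathsf t\ \ \langle y=1\rangle$ |
| Step, with index $i$ and premise $P'$ | $D_{i,P'}[\emptyset]\ \ \langle y=1\rangle$ |
| Fork, with premises $P'$ and $P''$ | $C_{P'}[y]\ \ C_{P''}[y]$ |

*Table 2: The component for a predicate.*

The component $D_{i,P'}$ uses the stack to divide by $p_i$. Its two branches are
$$C_{P'}[y]\qquad\text{and}\qquad \mathsf t^{\,p_i-1}\ \ D_{i,P'}[\emptyset]\ \ \mathsf t .$$
We complete the automaton with
$$C=\langle\mathit{true},\{y\}\rangle\ \ \mathsf{Wait}[x]\ \ C_{P_0}[y]$$
and the component $\mathsf{Main}$ of Lemma 1. The hypotheses of that lemma hold.

Consider a tight run that starts with $\bar x=a>0$. Outside $\mathsf{Tick}$ and $\mathsf{Wait}$ we always have $\bar x=a$, and we call the real number $\bar y/a$ the *count*. A box $\mathsf t$ decreases the count by one. A box $C_P[y]$ leaves it unchanged. The guard $y=1$ holds exactly when the count is zero.

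**Lemma 3 (Soundness).** Let $a>0$. If $C_P$ has a tight successful run from $\bar x=a$ and count $n$, then $n=N(v)$ for some $v\in P$.

*Proof.* We use induction on the length of the run and distinguish the branch taken.

- *Zero.* The final guard gives $n=1=N(\mathbf 0)$, and the rule gives $\mathbf 0\in P$.
- *Fork.* Both calls start at count $n$. By induction, $n=N(v')=N(v'')$ with $v'\in P'$ and $v''\in P''$. Since $N$ is injective, $v'=v''$, and the rule gives $v'\in P$.
- *Step.* The nested calls of $D_{i,P'}$ take the second branch some number $j\ge0$ of times, and then the first branch. So $C_{P'}$ is called at count $n-j(p_i-1)$. Each of the $j$ pending second branches then ticks once more, and the final count is $n-jp_i$. The guard $y=1$ forces $n=jp_i$. Hence $C_{P'}$ was called at count $j$. By induction, $j=N(v)$ for some $v\in P'$. Therefore $n=N(v+e_i)$ and $v+e_i\in P$. ∎

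**Lemma 4 (Completeness).** For each $v\in P$ there is an integer $K$ with the following property. For every $a\in(0,1/N(v)]$, the component $C_P$ has a tight successful run of duration $Ka$ from $\bar x=a$ and count $N(v)$.

*Proof.* The bound on $a$ ensures that both clocks are non-negative at the start. We use induction on the derivation of $v\in P$ and take the branch of its last rule.

- *Zero.* The count is $1$, and $K=1$.
- *Fork.* We use the two runs given by induction and add their constants.
- *Step*, with $v=v'+e_i$. We take the second branch of $D_{i,P'}$ exactly $N(v')$ times, which leaves the count at $N(v')$. We then use the run of $C_{P'}$ given by induction, with constant $K'$. The remaining $N(v')$ ticks bring the count to zero. So $K=K'+N(v)$. ∎

The constant $K$ does not depend on $a$, so the simulation can be made as fast as we like. Lemmas 1 to 4 now give our main result.

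**Theorem 5.** Reachability is undecidable for RTA with two clocks. So is time-bounded reachability, even for the fixed bound $T=3$.

*Proof.* Suppose that $\mathsf{Main}$ succeeds from $(0,0)$, in any amount of time. By Lemma 1, $C$ has a tight successful run with $\bar x>0$. This run contains a tight successful run of $C_{P_0}$. By Lemma 3, $P_0\neq\emptyset$.

Conversely, let $v\in P_0$. Take $K$ from Lemma 4 and put $a=1/\max(K,N(v))$. From $(1-a,1-a)$, the component $C$ resets $y$ and spends $1-N(v)a$ time units in $\mathsf{Wait}$. The count is now $N(v)$, and $C_{P_0}$ succeeds in time $Ka\le1$. This is a tight run of $C$ of duration at most $2$. By Lemma 1, $\mathsf{Main}$ succeeds within $3$ time units.

Both claims follow from Lemma 2. ∎

The automaton has a single resetting edge, no invariants and no diagonal constraints. Its only constant is $1$.

## 6 Undecidability without recursion

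The construction above needs an unbounded stack to divide. For hierarchical automata we divide by other means, and we use the two levels to bound the stack.

All constructions in this section share one *skeleton*, built from given sequences $\mathsf{Init}$, $\mathsf{Zero}$ and $\mathsf{Step}_1,\dots,\mathsf{Step}_4$. Each level has a graph with an exit and one node per predicate of that level. The rules whose conclusion concerns $P$ give the paths leaving node $P$:

- a Zero rule gives the path $\mathsf{Zero}$ to the exit;
- a Step rule gives the path $\mathsf{Step}_i$ to node $P'$;
- a Fork rule gives the path $\mathsf{Low}_{P''}[X]$ to node $P'$.

The component $\mathsf{Low}_{P''}$ is a copy of the lower graph, with an edge from its entry to node $P''$. The main component is the upper graph, with the path $\mathsf{Init}$ from its entry to node $P_0$. The lower graph has no Fork rule, so the skeleton introduces no recursion.

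### 6.1 Two clocks and unbounded time

**Theorem 6.** Reachability is undecidable for hierarchical RTA with two clocks.

*Proof.* Define $M_1=\langle x=1\rangle$ and $M_{j+1}=\langle y=0\rangle\ M_j[x]\ \langle x=1\rangle$ for $j<7$. Let $d\in(0,1]$. By induction on $j$, the component $M_j$ succeeds from $(x,y)=(1-d,0)$ and always exits with $(1,jd)$. We instantiate the skeleton with
$$
\begin{aligned}
\mathsf{Init}&=\langle x<1,\{y\}\rangle,\\
\mathsf{Zero}&=\langle x=0\wedge y=0\rangle,\\
\mathsf{Step}_i&=\langle y=0\rangle\ \ M_{p_i}[\emptyset]\ \ \langle x=1,\{x\}\rangle\ \ \langle y=1,\{y\}\rangle ,
\end{aligned}
$$
and put the guard $y=0$ on its remaining edges.

The path $\mathsf{Init}$ produces exactly the valuations $(1-d,0)$ with $d\in(0,1]$. From such a valuation, $\mathsf{Zero}$ can be traversed if and only if $d=1$. The path $\mathsf{Step}_i$ can be traversed if and only if $p_id\le1$, and it then ends in $(1-p_id,0)$. A Fork path calls the lower graph with $(1-d,0)$ and continues with the same valuation.

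It follows that the exit can be reached from node $P$ with valuation $(1-d,0)$ if and only if $d=1/N(v)$ for some $v\in P$. One direction is by induction on the run, using injectivity of $N$ at Fork paths. The other is by induction on the derivation. Hence the main component succeeds if and only if $P_0\ne\emptyset$. ∎

### 6.2 Three variables and bounded time

Each $\mathsf{Step}_i$ above takes one time unit. To fit a time bound, we instead store the data as the ratio of two small gaps. We call these gaps the *registers* $a$ and $b$, and treat two settings together.

*Stopwatch setting.* There are three stopwatches, and all calls are by value. Two stopwatches hold the registers and the third is a *spare*. The assignment of these roles changes during a run and is kept in the finite control. We write $\mathsf{run}(S)$ for a node where exactly the stopwatches in $S$ have rate $1$. In all other locations every rate is $0$, so delays there do not change the valuation.

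*Clock setting.* There are three clocks $x,y,z$, with $a=\bar x$ and $b=\bar y$. Every call passes $z$ by value. The *leaves* are the one-edge components $\mathsf{Wait}$, $\mathsf{Tick}_g=\langle g=1\rangle$ for $g\in\{x,y\}$, and $\mathsf{Eq}=\langle x=1\wedge y=1\rangle$. The first edge of the main component resets $z$. Every other edge outside the leaves has the additional guard $z=0$. So, after the first edge, a successful run has delays only in leaves.

A state is *balanced* if $0<\max(a,b)\le2\min(a,b)$. In the stopwatch setting we also require the gap of the spare to be at least $\max(a,b)$.

**Lemma 7.** In both settings, for each $k\ge2$, there are non-recursive sequences $\mathsf{Shrink}_k(a)$, $\mathsf{Shrink}_k(b)$ and $\mathsf{Equal}$ with the following properties whenever $a,b>0$.

1. (test) $\mathsf{Equal}$ can be traversed if and only if $a=b$.
2. (soundness) Every traversal of $\mathsf{Shrink}_k$ multiplies the named register by $(k-1)/k$ and preserves the other.
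3. (completeness) If the state is balanced and the named register is at least as large as the other, then $\mathsf{Shrink}_k$ has a traversal that ends in a balanced state.

*Proof.* Multiplying the larger register by a factor in $[1/2,1]$ preserves the inequality $\max(a,b)\le2\min(a,b)$. So for item 3 we only need to find a traversal and, for stopwatches, to check the spare.

**Stopwatches.** For each ordering $f,g,h$ of the three stopwatches, define the components
$$
\begin{aligned}
\mathsf{Sum}(f,g,h)&=\mathsf{run}(f,g)\ \langle g=1\rangle\ \mathsf{run}(f,h)\ \langle f=1\wedge h=1\rangle,\\
\mathsf{Mul}_1(f,g,h)&=\mathsf{run}(f,g)\ \langle f=1\wedge g=1\rangle,\\
\mathsf{Mul}_{j+1}(f,g,h)&=\mathsf{run}(h)\ \ \mathsf{Sum}(f,g,h)[X]\ \ \mathsf{Mul}_j(h,g,f)[X],\\
\mathsf{Check}_k(f,g,h)&=\mathsf{run}(g)\ \ \mathsf{Sum}(f,g,h)[X]\ \ \mathsf{Mul}_k(f,g,h)[X].
\end{aligned}
$$
The component $\mathsf{Sum}(f,g,h)$ succeeds if and only if $\bar g,\bar h\ge0$ and $\bar f=\bar g+\bar h$.

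We claim that $\mathsf{Mul}_j(f,g,h)$ succeeds only if $\bar f=j\bar g$, and that it does succeed if moreover $\bar g\ge0$ and $\bar h\ge(j-1)\bar g$. This is clear for $j=1$. A successful run of $\mathsf{Mul}_{j+1}$ lowers $\bar h$ to a value $s$ with $\bar f=\bar g+s$ and, by induction, $s=j\bar g$. So $\bar f=(j+1)\bar g$. Conversely, under the stated conditions we can lower $\bar h$ to $j\bar g$. Then $\mathsf{Sum}$ succeeds, and so does $\mathsf{Mul}_j(h,g,f)$, because $\bar f\ge(j-1)\bar g$. This proves the claim.

For $\mathsf{Equal}$ we call $\mathsf{Mul}_1$ on the two registers. For $\mathsf{Shrink}_k$, let $f$ hold the named register, let $g$ hold the other, and let $h$ be the spare. We take
$$\mathsf{run}(h)\ \ \mathsf{Check}_k(f,g,h)[X]$$
and then exchange the roles of $f$ and $h$.

If the check succeeds, it has lowered $\bar g$ to some $s$ with $\bar f=s+\bar h$ and $\bar f=ks$. So $\bar h=\bar f(k-1)/k$. The return restores $g$, which proves item 2.

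For item 3, balance gives $\bar h\ge\bar f$ and $\bar g\ge\bar f/2\ge\bar f/k$. So we can lower $\bar h$ to $\bar f(k-1)/k$ and, inside the check, lower $\bar g$ to $\bar f/k$. Both inner calls then succeed. The new spare is $f$, whose gap is the old value of $\max(a,b)$.

**Clocks.** Take $\mathsf{Equal}=\mathsf{Eq}[X]$. Let $f$ hold the named register and $g$ the other. The box $\mathsf s=\mathsf{Tick}_g[g,z]$ subtracts $\bar g$ from $\bar f$, provided that $\bar g\ge0$. The box $\mathsf{Wait}[f,z]$ lowers $\bar g$ by an arbitrary amount. Define the components
$$\mathsf{Check}_k=\mathsf s^k\ \langle f=1\rangle,\qquad \mathsf{Body}_k=\mathsf{Wait}[f,z]\ \ \mathsf{Check}_k[X]\ \ \mathsf s ,$$
and let $\mathsf{Shrink}_k$ be $\mathsf{Body}_k[g,z]$.

The check succeeds exactly when $\bar g$ has been lowered to $\bar f/k$. This is possible under the hypothesis of item 3. The last box subtracts this value from $\bar f$, and the return restores $g$. ∎

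**Theorem 8.** Time-bounded reachability with $T=2$ is undecidable

1. for hierarchical by-value RHA with three stopwatches, and
2. for hierarchical RTA with three clocks.

*Proof.* Let $(k_1,k_2,k_3,k_4)=(3,5,7,11)$ and
$$\mu(v)=\prod_i\Big(\frac{k_i}{k_i-1}\Big)^{v_i}.$$
Positive registers *represent* $v$ if $a/b=2^n\mu(v)$ for some $n\in\mathbb Z$. The exponents of $11$, $7$, $5$ and $3$ in $\mu(v)$ are $v_4$, $v_3$, $v_2-v_4$ and $v_1-v_3$. So the registers represent at most one vector.

We instantiate the skeleton with $\mathsf{Zero}=\mathsf{Equal}$ and $\mathsf{Step}_i=\mathsf{Shrink}_{k_i}(a)$. At each predicate node we add two *halving loops*, $\mathsf{Shrink}_2(a)$ and $\mathsf{Shrink}_2(b)$.

The path $\mathsf{Init}$ first lets all three variables run together, and in the clock setting then resets $z$. Next it lowers $b$ alone, by a $\mathsf{run}$ node or by $\mathsf{Wait}[x,z]$. Finally it checks that both register variables are below $1$. It produces exactly the registers with $0<b\le a\le1$, and can do so in time $1-b$. In the stopwatch setting the spare then has gap $a$.

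For stopwatches we use one copy of each predicate node per role assignment. A Fork path enters the lower graph with the current assignment. Since the call is by value, that assignment is again valid after the return.

*Soundness.* We show by induction on the run that, if the exit is reached from node $P$ with $a,b>0$, then $(a,b)$ represents a vector of $P$. Registers stay positive by Lemma 7. Consider the first path taken.

- A halving loop does not change the represented vector.
- A Zero path requires $a=b$, so the registers represent $\mathbf 0$.
- If the registers represent $v\in P'$ after $\mathsf{Step}_i$, they represented $v+e_i\in P$ before it.
- At a Fork path they represent a vector of $P'$ and a vector of $P''$. These vectors coincide, so the rule applies.

Hence $P_0\neq\emptyset$ if the main component succeeds.

*Completeness.* We show by induction on the derivation of $v\in P$ that the exit can be reached from node $P$ in every balanced state representing $v$.

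- For Zero, we have $a/b\in\{1/2,1,2\}$. Halving the larger register at most once makes them equal.
- For Step, we first halve $b$ if $a<b$. Now $a\ge b$, so Lemma 7 lets us traverse $\mathsf{Step}_i$. We reach a balanced state that represents the vector of the premise.
- For Fork, we apply the induction hypothesis to both premises.

*Duration.* Let $v\in P_0$, and choose $n$ with $s=2^n\mu(v)\in[1,2)$. The state produced by $\mathsf{Init}$ with $(a,b)=(1,1/s)$ is balanced. So it has a run from node $P_0$ to the exit, of some duration $\tau$.

After $\mathsf{Init}$, no variable is reset. Register and spare variables are tested only for equality with $1$, and $z$ only for equality with $0$. Take $\lambda\in(0,1]$. Multiply by $\lambda$ all delays, all gaps of register and spare variables, and all values of $z$, including those on the stack. The result is again a run. It starts from the state produced by $\mathsf{Init}$ with $(a,b)=(\lambda,\lambda/s)$. For $\lambda=1/(1+\tau)$, the total duration including $\mathsf{Init}$ is at most $2$. We conclude by Lemma 2. ∎

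## 7 Algorithm for time-bounded reachability with calls by reference

Fix a by-reference RHA and a bound $T$. Let $\rho$ be the maximum of $1$ and all rates. Returns do not change the valuation, so the stack need only hold boxes.

Without a stack, Brihaye et al. [7] cut a run into boundedly many pieces and shorten each piece by deleting loops. Here, deleting a loop may break the matching between calls and returns. We use a similar cutting but do not shorten anything. We show that it is enough to know, for each piece, the set of locations where time passes. This separates the problem into a linear program and a question about an untimed pushdown system.

**Abstract paths.** The *cells* are the sets $\{n\}$ and $(n,n+1)$ for $n\in\mathbb N$. We write $\mathrm{cell}(\nu)$ for the vector of cells containing the values of $\nu$. Whether $\nu$ satisfies a constraint depends only on $\mathrm{cell}(\nu)$.

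An *abstract configuration* $(q,c,\chi)$ consists of a location, a cell vector satisfying its invariant, and a stack of boxes. Edges, calls and returns act on abstract configurations as they do on concrete ones. An *abstract delay in $q$* is allowed if $q$ is neither a call port nor an exit. It replaces $c$ by any $c'$ such that, for all $x$,
$$c'(x)=\{0\}\iff c(x)=\{0\}\text{ and }r(q)(x)=0. \tag{1}$$
An *abstract path* is a sequence of such steps from $(q_0,\mathrm{cell}(\mathbf 0),\varepsilon)$. Every run projects to an abstract path. The following definition gives conditions under which the converse holds.

**Definition 9 (Witness).** A *witness* consists of:

- an abstract path $\pi=\pi_1\cdots\pi_m$ that reaches the target, where each factor is non-empty and is declared *atomic* or *quiet*, and each atomic factor is a single step;
- sets $D_0,\dots,D_m\subseteq X$, with $D_0=\emptyset$;
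- real numbers $t_{i,q}\ge0$, for $1\le i\le m$ and all locations $q$.

Let $Z_i$ be the set of variables reset by $\pi_i$ if $\pi_i$ is atomic, and $Z_i=\emptyset$ otherwise. Define valuations by
$$u_0=\mathbf 0,\qquad u_i=[Z_i]\Big(u_{i-1}+\sum_q t_{i,q}\,r(q)\Big).$$
A cell vector $c$ *fits* $i$ if $u_i(x)\in c(x)$ for $x\notin D_i$, and $c(x)\subseteq[0,1)$ for $x\in D_i$. We require:

- **(W1)** If $\pi_i$ is atomic, then $D_{i-1}\setminus Z_i\subseteq D_i$. If $\pi_i$ is quiet, then $D_i=D_{i-1}$ and $\pi_i$ resets only variables of $D_i$.
- **(W2)** $\sum_{i,q}t_{i,q}\le T$, and $t_{i,q}>0$ if and only if $\pi_i$ contains a delay in $q$.
- **(W3)** $u_i(x)<1$ for all $x\in D_i$.
- **(W4)** If $\pi_i$ is atomic, its first cell vector fits $i-1$ and its last fits $i$. If $\pi_i$ is quiet, all its cell vectors, including the first and the last, fit both $i-1$ and $i$.

Thus $u_i$ is the valuation obtained by ignoring the resets in quiet factors. The set $D_i$ contains the variables for which $u_i$ may be too large.

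A *timing* of $\pi$ gives a positive duration to each delay, so that the delays of $\pi_i$ in $q$ add up to $t_{i,q}$. It determines a valuation at each position of $\pi$: start from $\mathbf 0$ and apply the delays and resets, without checking any constraint.

**Lemma 10.** Assume (W1) and fix a timing. Let $w_0=\mathbf 0$, and let $w_i$ be the valuation at the end of $\pi_i$.

1. $w_i\le u_i$, and $w_i(x)=u_i(x)$ for $x\notin D_i$.
2. If $\pi_i$ is quiet, every valuation $w$ along it satisfies $w\le u_i$, and $w(x)\ge u_{i-1}(x)$ for $x\notin D_i$.

*Proof.* We use induction on $i$, the case $i=0$ being trivial.

If $\pi_i$ is atomic, the same monotone map takes $w_{i-1}$ to $w_i$ and $u_{i-1}$ to $u_i$. By (W1), a variable outside $D_i$ is either reset by this map or lies outside $D_{i-1}$. This gives item 1.

If $\pi_i$ is quiet, its delays add exactly $u_i-u_{i-1}$ to the valuation. Rates are non-negative and resets only decrease values, so $w\le u_i$ throughout. A variable $x\notin D_i=D_{i-1}$ is not reset, so it moves monotonically from $u_{i-1}(x)$ to $u_i(x)$. ∎

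**Lemma 11 (Soundness).** If there is a witness, then the target is reachable within time $T$.

*Proof.* Divide each $t_{i,q}$ equally among the delays of $\pi_i$ in $q$. By (W2), this is a timing of duration at most $T$.

Consider a position of $\pi$, with cell vector $c$ and valuation $w$. We claim that $c=\mathrm{cell}(w)$. By (1) and induction along $\pi$, we have $w(x)=0$ if and only if $c(x)=\{0\}$.

First suppose that the position belongs to a quiet factor $\pi_i$.

- If $x\notin D_i$, then (W4) shows that the interval $c(x)$ contains $u_{i-1}(x)$ and $u_i(x)$. By Lemma 10 it contains $w(x)$.
- If $x\in D_i$, then $w(x)\le u_i(x)<1$ by Lemma 10 and (W3). By (W4), $c(x)$ is $\{0\}$ or $(0,1)$. Since $c$ and $w$ agree on whether $x$ is zero, $w(x)\in c(x)$.

Now suppose that the position is an endpoint of an atomic factor. Then $w=w_i$ and $c$ fits $i$, for the corresponding index $i$. For $x\notin D_i$ we have $w(x)=u_i(x)\in c(x)$. For $x\in D_i$ we argue as above.

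This proves the claim. Hence all guards and invariants hold, and the timed path is a run. ∎

**Lemma 12 (Completeness).** If the target is reachable within time $T$, then there is a witness with $m\le(2\rho T+1)(12|X|+1)$.

*Proof.* Take such a run. After splitting some delays, we can cut it into at most $2\rho T+1$ *blocks*, each of duration at most $1/(2\rho)$. The delays of a block add at most $1/2$ to any variable.

In each block, and for each variable $x$, we mark:

- the first and the last step that reset $x$, if there are any;
- each step that changes the cell of $x$ before the first reset or after the last reset, or anywhere in the block if $x$ is not reset.

On each stretch considered in the second item, $x$ is non-decreasing and grows by at most $1/2$. So it meets at most three cells and changes cell at most twice. Thus a block has at most $6|X|$ marked steps.

The *window* of $x$ in a block consists of the positions after its first reset step and before its last reset step. It is empty if $x$ is reset at most once.

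Let $\pi$ be the projection of the run. Its atomic factors are the marked steps. Its quiet factors are the maximal sequences of unmarked steps within a block. This gives the bound on $m$. Let $D_i$ be the set of variables with a window containing the last position of $\pi_i$. Let $t_{i,q}$ be the time spent in $q$ during $\pi_i$. We check the four conditions.

**(W1)** A window of $x$ opens and closes only at marked resets of $x$. Every unmarked reset of $x$ lies inside such a window. Both parts of (W1) follow.

**(W2)** This holds by the choice of the $t_{i,q}$. Moreover, the delays of the run form a timing, so Lemma 10 applies to its valuations.

**(W3)** Let $x\in D_i$. Its window opened at an atomic factor $\pi_j$ of the same block, with $j\le i$ and $u_j(x)=0$. Hence $u_i(x)\le1/2$.

**(W4)** By Lemma 10(1) and (W3), $\mathrm{cell}(w_i)$ fits $i$ for every $i$. This settles atomic factors. Let $\pi_i$ be quiet. A variable of $D_i=D_{i-1}$ stays below $1$ along $\pi_i$, by Lemma 10(2) and (W3). For any other variable $x$, the factor lies outside the window of $x$ and has no marked step. So the cell of $x$ is constant along it. This cell contains $w_{i-1}(x)=u_{i-1}(x)$ and $w_i(x)=u_i(x)$. ∎

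It remains to search for a witness without writing down its path. We use three known results.

- Reachability of a control state in a pushdown system, with arbitrary or with empty stack, is decidable in polynomial time [5].
- Feasibility of a system of strict and non-strict linear inequalities with rational coefficients is decidable in polynomial time [16].
- Time-bounded reachability is NEXPTIME-hard for stopwatch automata without calls [7].

**Theorem 13.** Time-bounded reachability and time-bounded termination are NEXPTIME-complete for by-reference RHA.

*Proof.* Hardness follows from [7], since we can join the target location to an exit by an unguarded edge.

For the upper bound, guess $m$ within the bound of Lemma 12. For each $i$, guess:

- whether $\pi_i$ is atomic or quiet, and the sets $Z_i$ and $D_i$, with $Z_i=\emptyset$ in the quiet case;
- the cell vector $\gamma_i$ of $u_i$;
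- a list $\sigma_i$ of distinct locations, meant to be those where $\pi_i$ has a delay, in order of first delay.

Since $u_i(x)\le\rho T$, only cells contained in $[0,\rho T+1)$ occur in a witness. So there are exponentially many relevant cell vectors, and the guess has exponential size. We check (W3) and the set conditions of (W1) directly on the guess. The guess also determines which cell vectors fit each index. Two independent checks remain.

*The numbers.* Each $u_i(x)$ is a linear form in the unknowns $t_{j,q}$. We check that the following system is feasible:

- $t_{i,q}>0$ for $q$ in $\sigma_i$, and $t_{i,q}=0$ otherwise;
- $\sum_{i,q} t_{i,q}\le T$;
- $u_i(x)\in\gamma_i(x)$ for all $i$ and $x$.

*The path.* We build a pushdown system that generates abstract paths. Its control state holds the location, the cell vector and the index $i$ of the current factor. It also holds a bit telling whether this factor has had a step, and the number $h$ of entries of $\sigma_i$ seen so far.

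A delay in $q$ is allowed if $q$ is among the first $h$ entries of $\sigma_i$. It is also allowed if $q$ is entry $h+1$, and then $h$ is incremented. A factor may end only after at least one step, and only when $h=|\sigma_i|$. An atomic factor has exactly one step, which resets exactly $Z_i$. A quiet factor resets only variables of $D_i$. The finite control also enforces (W4). We check that this system can finish factor $m$ at the target, with empty stack in the case of termination.

Both systems have exponential size, so both checks take exponential time. Any solution of the first and any path of the second together form a witness, because the lists $\sigma_i$ ensure (W2). Conversely, every witness within the bound of Lemma 12 gives a guess that passes all checks. By Lemmas 11 and 12, the algorithm is correct. ∎

## 8 Discussion and future work

We have shown that two clocks make reachability undecidable in recursive timed automata, with or without a time bound. Together with Theorems 8 and 13 and the decidability results of [10, 17], this fills the gaps in the classification given in [10, Table 1]. Over bounded time, the obstacle to decidability is the restoration of values. An unbounded stack that restores nothing does not even change the complexity, while three stopwatches restored at bounded depth give undecidability.

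Our proofs leave some finer questions unanswered. Theorem 5 uses recursion, Theorem 6 uses unbounded time, and Theorem 8 uses a third variable. We do not know whether time-bounded reachability is decidable for hierarchical automata with two clocks. We also do not settle the time-bounded problem for glitch-free automata with two variables whose rates may exceed $1$.

On the practical side, the algorithm of Section 7 guesses an object of exponential size. A symbolic version that explores only reachable procedure summaries would be a natural step towards an implementation.
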